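\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\HH}{\mathbb{H}^3}
\newcommand{\Z}{\mathbb{Z}}

\title{A short proof of the rank bound for fixed subgroups\\ of hyperbolic 3-manifold groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lin and Wang proved that $\rk(\Fix(\phi))<2\rk(G)$ for every automorphism $\phi$ of a hyperbolic 3-manifold group $G$, and that the constant 2 cannot be lowered. We give a short proof of both statements. The inequality comes from one Euler characteristic count and a classical lemma of Magnus. The examples come from two tetrahedra by repeated double branched covers.
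\end{abstract}

\section{Introduction}

Let $\rk(G)$ be the least number of generators of a group $G$, and let $\Fix(\phi)=\{g\in G\mid \phi(g)=g\}$ be the fixed subgroup of an automorphism $\phi$ of $G$. Bestvina and Handel \cite{BH} settled the Scott conjecture by comparing the two ranks in a free group.

\begin{thm}
If $G$ is a free group of finite rank, then $\rk(\Fix(\phi))\le\rk(G)$ for all automorphisms $\phi$ of $G$.
\end{thm}

Jiang, Wang and Zhang \cite{JWZ} obtained the counterpart in dimension two.

\begin{thm}
If $G$ is the fundamental group of a compact surface, then $\rk(\Fix(\phi))\le\rk(G)$ for all automorphisms $\phi$ of $G$.
\end{thm}

In dimension three a factor of 2 appears. By a \emph{hyperbolic 3-manifold} we mean a connected, orientable, complete one of finite volume, closed or with cusps. The purpose of this note is to reprove the main theorem of Lin and Wang \cite{LW}.

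\begin{thm}\label{main}
Let $G$ be the fundamental group of a hyperbolic 3-manifold. Then every automorphism $\phi$ of $G$ satisfies
$$\rk(\Fix(\phi))<2\rk(G),$$
and no constant smaller than 2 works for all such $G$ and $\phi$.
\end{thm}

Zhang later gave an enhanced version of the inequality \cite{Z1} and an analogue for Seifert manifolds \cite{Z2}. We prove the two halves of Theorem \ref{main} separately.

\begin{thm}\label{examples}
For each $n=2,4,8,\dots$ there are a closed hyperbolic 3-manifold $M_n$ and an automorphism $\phi_n$ of $\pi_1(M_n)$ such that $\Fix(\phi_n)$ is the group of a closed orientable surface of genus $n$, and
$$\frac{\rk(\Fix(\phi_n))}{\rk(\pi_1(M_n))}\ge\frac{2n}{n+2}.$$
\end{thm}

\begin{thm}\label{bound}
If $M$ is a hyperbolic 3-manifold and $\phi$ is an automorphism of $G=\pi_1(M)$, then $\rk(\Fix(\phi))<2\rk(G)$.
\end{thm}

For Theorem \ref{examples} we keep the plan of \cite{LW}, which is to double a manifold built from Thurston's regular truncated tetrahedra. We use gluings with a single edge. These were studied by Frigerio, Martelli and Petronio \cite{FMP}, who produce them with o-graphs and a finite automaton. For our purpose a parity argument produces enough of them. The rank of the double is then read off from its cells, and no normal forms are needed to find the fixed subgroup.

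Theorem \ref{bound} is reduced to the case of a reflection by the following statement. It is a coarse form of the classification in \cite[Theorem 1.6]{LW}, whose finer parts we neither need nor reprove.

\begin{thm}\label{types}
Let $M=\HH/G$ be a hyperbolic 3-manifold and $\phi$ an automorphism of $G$. Then one of the following holds.
\begin{itemize}
\item[(1)] $\Fix(\phi)$ is $G$, or is free abelian of rank at most 2.
\item[(2)] $\phi$ is conjugation by the reflection in a plane $P\subset\HH$. This plane covers an embedded surface $S\subset M$ of finite area, and $\Fix(\phi)=\pi_1(S)$.
\end{itemize}
\end{thm}

The main simplification concerns case (2). Lin and Wang cut $M$ along $S$. They distinguish cases according to whether $S$ is separating, orientable or closed, and follow its boundary curves through the cusps. To make the inequality strict they use the separability of peripheral subgroups \cite{LN} and Stallings' product theorem. We cut along \emph{all} the surfaces fixed by the involution of $M$. A single chain of inequalities, (\ref{chain}) below, then covers every case. Two of its steps, folding and Schreier's bound, have counterparts in \cite[Lemma 4.2]{LW}. Strictness comes from a lemma of Magnus, which we prove in a few lines, and from the fact that a closed surface group is not free.

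Theorems \ref{examples}, \ref{types} and \ref{bound} are proved in Sections 2, 3 and 4, in that order. Apart from Mostow--Prasad rigidity we use only textbook facts, for which see \cite{Th,MR} (hyperbolic geometry) and \cite{Br,MKS} (group theory).

\section{Proof of Theorem \ref{examples}}

A \emph{one-edge gluing} of $n$ tetrahedra consists of $n$ oriented tetrahedra with directed edges and a pairing of their faces by simplicial maps. We require that these maps reverse the boundary orientations, preserve the directions of the edges, and identify all $6n$ edges to a single edge $e$.

\begin{lem}\label{gluing}
A one-edge gluing of $n$ tetrahedra exists for each $n=2,4,8,\dots$.
\end{lem}

\begin{proof}
For $n=2$ we use a face pairing of the kind considered in \cite{PZ}; compare \cite[Section 3.2]{Th}. Join the tetrahedra $pv_0v_1v_2$ and $qv_0v_1v_2$ along $v_0v_1v_2$ to form an oriented bipyramid, and glue its faces by
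$$(p,v_i,v_{i+1})\longmapsto(v_i,v_{i+1},q),\qquad i\in\Z/3.$$
The triples $(p,v_i,v_{i+1})$ and $(q,v_{i+1},v_i)$ give the same orientation of the boundary, so these maps reverse it. They identify the directed edges
$$pv_i\sim v_iv_{i+1}\sim v_{i+1}q\sim pv_{i+2},$$
and hence put all nine edges of the bipyramid in one class.

Now suppose a one-edge gluing of $n$ tetrahedra is given. Its $6n$ dihedral wedges form one cycle around $e$. A circuit of this cycle crosses each triangle of the gluing exactly three times, once at each of its sides. Take two copies of the gluing, cut both along the same triangle, and reglue crosswise. A circuit now changes copy three times, so it ends in the other copy. Thus all $12n$ wedges form one cycle, and we have a one-edge gluing of $2n$ tetrahedra.
\end{proof}

For each $\theta\in(0,\pi/3)$ there is a compact \emph{regular truncated tetrahedron} in $\HH$ \cite[Section 3.2]{Th}. It has all the symmetries of a tetrahedron. Its four hexagonal faces meet one another at angle $\theta$, and meet its four triangular faces at right angles.

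Take a gluing from Lemma \ref{gluing} and replace each tetrahedron by this polyhedron, with $\theta=2\pi/6n$. By symmetry the hexagons are glued by isometries, and the total angle around $e$ is $2\pi$. We obtain a compact, connected, oriented 3-manifold $N$ with a hyperbolic metric, in which the triangular faces form a totally geodesic boundary $S$. Let $M_n$ be the double of $N$. It is a closed hyperbolic 3-manifold.

\begin{lem}\label{count}
The surface $S$ is connected of genus $n$, and $\rk(\pi_1(M_n))\le n+2$.
\end{lem}

\begin{proof}
The first assertion is also in \cite{FMP}. The surface $S$ has $4n$ triangles, $6n$ edges and two vertices, namely the ends of $e$. However the sides of a triangle are directed, there is a corner at which one side ends and another begins. Truncating such a corner gives an edge of $S$ joining the two ends of $e$. So $S$ is connected, and $\chi(S)=2-2n$.

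Loops in $N$ can be pushed off $e$, and $N-e$ deformation retracts to the dual graph of the gluing, which has $n$ vertices and $2n$ edges. So $\pi_1(N)$ has $n+1$ generators. The double is obtained from $N$ by attaching one 1-cell (the second copy of $e$), then 2-cells (the hexagons) and 3-cells. This adds only one generator.
\end{proof}

Write $M_n=\HH/G$, and let $P$ be a plane covering $S$. The involution exchanging the two copies of $N$ lifts to the reflection $\gamma$ in $P$. Hence $\phi_n(g)=\gamma g\gamma^{-1}$ is an automorphism of $G$. Since $g\gamma g^{-1}$ is the reflection in $gP$, we have
\begin{equation}\label{stab}
\{g\in G\mid g\gamma=\gamma g\}=\{g\in G\mid gP=P\}=\pi_1(S).
\end{equation}
So $\Fix(\phi_n)=\pi_1(S)$ has rank $2n$, and Theorem \ref{examples} follows from Lemma \ref{count}.\qed

\begin{rmk}
The same gluings give examples with cusps, as in \cite[Proposition 2.3]{LW}. At $\theta=0$ the polyhedron becomes the regular ideal octahedron; see \cite{CFMP}. Symmetrically placed horospheres are matched by the gluing maps, so we get a complete structure of finite volume on the double of $N-e$. The fixed surface is $S$ with two punctures, and by (\ref{stab}) the fixed subgroup is free of rank $2n+1$. The count in Lemma \ref{count}, with an arc parallel to $e$ as the extra 1-cell, again gives $n+2$ generators for the whole group.
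\end{rmk}

\section{Proof of Theorem \ref{types}}

We use Mostow--Prasad rigidity in the following form; see \cite{MR}.

\begin{thm}\label{mostow}
If $\HH/G$ is a hyperbolic 3-manifold, then every automorphism of $G$ is conjugation by an isometry of $\HH$.
\end{thm}

Let $\phi$ be conjugation by $\gamma$, so that $H=\Fix(\phi)$ is the centralizer of $\gamma$ in $G$. For $x\in\HH$ and $h\in H$ we have $d(\gamma hx,hx)=d(\gamma x,x)$. Thus $\gamma$ moves the points of the orbit $Hx$ a bounded distance, and so it fixes the limit set of $H$ pointwise.

If this limit set has at most two points, then $H$ is an elementary torsion-free Kleinian group, hence free abelian of rank at most 2. Otherwise $\gamma$ fixes three points at infinity. Then either $\gamma=1$ and $H=G$, or $\gamma$ is the reflection in a plane $P$.

In the last case put $\Gamma=G\cup G\gamma$. This is a discrete group whose orientation preserving subgroup is $G$. Call a plane a \emph{mirror} if the reflection in it belongs to $\Gamma$. The mirrors are permuted by $\Gamma$.

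\begin{lem}\label{mirrors}
The mirrors are pairwise disjoint and locally finite. They project to an embedded totally geodesic surface $F\subset M$ of finite area, possibly disconnected.
\end{lem}

\begin{proof}
The product of the reflections in two different mirrors is a nontrivial element of $G$. It has no fixed point in $\HH$, so the mirrors are disjoint. They are locally finite because $\Gamma$ is discrete. Hence $F$ is properly embedded.

If $M$ has cusps, choose cusp neighborhoods that lift to a $\Gamma$-invariant family of disjoint closed horoballs. When a mirror meets one of these horoballs, its reflection preserves that horoball, so the mirror passes through the horoball's center. Thus $F$ consists of a compact part together with finitely many cusps, which run straight out the cusps of $M$.
\end{proof}

Let $S$ be the component of $F$ covered by $P$. The equalities (\ref{stab}) hold for the same reason as before, so $H=\pi_1(S)$. This proves Theorem \ref{types}.\qed

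\section{Proof of Theorem \ref{bound}}

A lattice is not cyclic, so $\rk(G)\ge2$. Theorem \ref{bound} therefore holds in case (1) of Theorem \ref{types}, and it remains to prove the following.

\begin{pro}\label{surface}
In case (2) of Theorem \ref{types}, $\rk(\pi_1(S))<2\rk(G)$.
\end{pro}

We keep the notation of Section 3. The mirrors cut $\HH$ into closed convex \emph{chambers}. Fix a chamber $C$ adjacent to $P$, and let $A$ be its stabilizer in $\Gamma$. We need two lemmas. The first is the usual splitting of a group along a reflection subgroup, which is particularly easy when the mirrors are disjoint.

\begin{lem}\label{fold}
$\Gamma$ is transitive on the chambers, and $A$ is a quotient of $G$.
\end{lem}

\begin{proof}
Form the graph whose vertices are the chambers and whose edges are the mirrors. It is connected and every edge separates it, so it is a tree. Let $W$ be generated by the set $\Sigma$ of reflections in the mirrors bounding $C$. The paths in the tree starting at $C$ are the sequences
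$$C,\ s_1C,\ s_1s_2C,\ \dots,\ s_1\cdots s_kC\qquad(s_i\in\Sigma),$$
and such a path backtracks exactly when two consecutive $s_i$ are equal. Hence $W$ acts simply transitively on the chambers. As $A$ normalizes $W$, it follows that $\Gamma=W\rtimes A$. The projection $\Gamma\to A$ kills $\gamma\in\Sigma$, and $\Gamma=G\cup G\gamma$, so it maps $G$ onto $A$.
\end{proof}

The second lemma is due to Magnus \cite{Ma}. The homological proof goes back to Stallings \cite{St} and Stammbach \cite{Sb}.

\begin{lem}\label{magnus}
Let $K$ be a finite connected 2-complex. Then $-\chi(K)\le\rk(\pi_1(K))-1$, and the inequality is strict unless $\pi_1(K)$ is free.
\end{lem}

\begin{proof}
Write $\pi_1(K)=E/R$, with $E$ free of rank $k=\rk(\pi_1(K))$. Then $-\chi(K)=b_1(K)-b_2(K)-1\le k-1$.

Suppose equality holds, so that $b_1(K)=k$ and $b_2(K)=0$. The first condition gives $R\subset[E,E]$. The second gives $H_2(K;\Z)=0$, since this group is free abelian. By Hopf's theorem \cite[II.5]{Br}, $H_2(K;\Z)$ maps onto $(R\cap[E,E])/[E,R]$. Hence $R=[E,R]$, and $R$ lies in every term of the lower central series of $E$. These terms have trivial intersection \cite[Chapter 5]{MKS}, so $R=1$.
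\end{proof}

\begin{proof}[Proof of Proposition \ref{surface}]
Let $X$ be $M$ cut along $F$. By the description of the cusps in Lemma \ref{mirrors}, $X$ deformation retracts to a compact 3-manifold, each component of which has nonempty boundary. So each component of $X$ is homotopy equivalent to a finite 2-complex. Cutting replaces $F$ by a double cover of $F$, and $\chi(M)=0$, so
$$\chi(X)=\chi(M)+\chi(F)=\chi(F).$$

Put $B=A\cap G$ and $d=[A:B]\in\{1,2\}$. The components of $X$ correspond to the $G$-orbits of chambers. By Lemma \ref{fold} there are $[\Gamma:GA]=2/d$ of them, each isometric to $Y=C/B$. Since $C$ is convex, $\pi_1(Y)=B$. Every component of $F$ is a hyperbolic surface of finite area and so has negative Euler characteristic. Therefore
\begin{equation}\label{chain}
-\chi(S)\le-\chi(F)=-\frac2d\,\chi(Y)\le\frac2d\,(\rk(B)-1)\le2(\rk(A)-1)\le2\rk(G)-2.
\end{equation}
The last three inequalities are Lemma \ref{magnus}, Schreier's bound $\rk(B)-1\le d(\rk(A)-1)$ for a subgroup of index $d$, and Lemma \ref{fold}.

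If $S$ is not closed, then $\rk(\pi_1(S))=1-\chi(S)<2\rk(G)$.

If $S$ is closed, consider the elements of $\pi_1(S)$ that preserve each side of $P$. They form a subgroup of index at most 2, which is the group of a closed hyperbolic surface and so is not free. They preserve $C$, so they lie in $B$. Hence $B$ is not free, and the inequality taken from Lemma \ref{magnus} in (\ref{chain}) is strict. Thus $\rk(\pi_1(S))=2-\chi(S)<2\rk(G)$.
\end{proof}

This proves Theorem \ref{bound}. Since $2n/(n+2)\to2$, Theorems \ref{examples} and \ref{bound} together give Theorem \ref{main}.

\begin{rmk}
The estimate $-\chi(F)\le2\rk(G)-2$ has the same form as Bers' area inequality for Kleinian groups \cite{Be}. Homological restrictions on the fixed set of an orientation reversing involution of a closed 3-manifold are given by Smith theory and by Kobayashi \cite{Ko}. None of these results is used above.
\end{rmk}

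\end{document}
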